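# A Koszul-complex proof that Lyubeznik numbers of projective schemes in characteristic $p$ do not depend on the embedding

Claude

*Autonomous unpublished manuscript*

**Abstract.** W. Zhang proved that, in positive characteristic, the Lyubeznik numbers of the cone over a projective scheme do not depend on the embedding. We give a short proof from textbook facts. Each Lyubeznik number is the stable rank of a Frobenius operator on a Koszul homology group formed with the homogeneous coordinates. This rank is unchanged when one adjoins to the sequence an element of the radical of the ideal it generates. The coordinates of any two embeddings generate ideals with the same radical in a suitable ring, and the theorem follows.

## 1. Introduction

Let $k$ be a field, $R=k[x_1,\dots,x_n]$ and $\mathfrak m=(x_1,\dots,x_n)$. Let $I\subseteq\mathfrak m$ be a homogeneous ideal and $S=R/I$. The *Lyubeznik numbers* [L1] of $A=S_{\mathfrak m}$ are

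$$\lambda_{i,j}(A)=\dim_k \operatorname{Ext}^i_R\big(k,H^{n-j}_I(R)\big).\tag{1}$$

The usual definition is made over $R_{\mathfrak m}$. It agrees with (1) because this Ext module is killed by $\mathfrak m$ and its formation commutes with localization.

Lyubeznik asked whether these numbers depend only on $\operatorname{Proj}S$ [L2, p. 133]. Zhang answered the question in positive characteristic.

**Theorem 1** ([Z2, Theorem 1.1]). *Let $X$ be a projective scheme over a field $k$ of characteristic $p>0$. Let $A$ be the local ring at the vertex of the affine cone over $X$, for some embedding of $X$ in a projective space over $k$. Then $\lambda_{i,j}(A)$ depends only on $X$, $i$ and $j$, and not on the embedding.*

### Previous work

Independence holds in every characteristic for the highest Lyubeznik number [Z1], and for smooth $X$ in characteristic zero [Sw]. It fails in general over $\mathbb C$ [RSW], even for irreducible $X$ [W].

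I know of two earlier approaches to Theorem 1.

* Zhang [Z2] expresses $\lambda_{i,j}$ through a Frobenius action on the degree zero part of $\operatorname{Ext}_R^{n-i}(\operatorname{Ext}_R^{n-j}(S,R),R)$. He describes that space intrinsically using dualizing complexes, and then checks that Frobenius is compatible with the duality isomorphisms. The cases $i=0,1$ need long additional arguments.
* Bhatt, Blickle, Lyubeznik, Singh and Zhang [BBLSZ, §5] give a topological proof. It rests on the Riemann–Hilbert correspondence in characteristic $p$ and on the theory of perverse $\mathbb F_p$-sheaves developed in [BBLSZ, §4].

### What is new

The contribution of this paper is an elementary proof of Theorem 1 in full generality. The field may be imperfect, $X$ may be nonreduced or non-equidimensional, and $I$ need not be saturated.

We compare two embeddings directly. Let $\mathbf x$ and $\mathbf y$ be their homogeneous coordinates. We construct inclusions of finite-dimensional Koszul complexes with Frobenius action,

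$$C(\mathbf x)\ \subseteq\ C(\mathbf x,\mathbf y)\ \supseteq\ C(\mathbf y).$$

The outer complexes compute the two sets of Lyubeznik numbers (Proposition 3). Both inclusions induce isomorphisms on the Frobenius-stable part of homology, because of the identity $(y^{p-1}\Phi)^e=y^{p^e-1}\Phi^e$ (Lemma 2).

The proof uses no dualizing complexes, derived categories, spectral sequences, $F$-module or $D$-module theory, or étale sheaves. It treats all $i$ at once. Local duality over the polynomial ring is used once, and only for $R$-linear maps, so no compatibility between duality and Frobenius has to be checked. The auxiliary theorems of [Z2] on double Ext modules are neither used nor reproved. Section 5 shows that the same method handles arbitrary positive gradings.

Two ideas have older sources. The study of $H_I^{n-j}(R)$ through Frobenius powers of $I$ and the Frobenius action on $H^j_{\mathfrak m}(S)$ goes back to [PS], [HS] and [L3]. Proposition 3 is a Koszul analogue of Zhang's stable-rank formula [Z2, Theorem 1.2]. Lemma 2 was suggested by the fact that, over a perfect ring, a direct limit of Koszul complexes on $p$-power roots resolves the quotient by the radical (see [AH]). No result of these papers is assumed.

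### Standard facts used

**(A)** For a finite sequence $\mathbf z$ in a commutative ring and any module $N$, the ideal $(\mathbf z)$ kills the Koszul homology $H_*(\mathbf z;N)$. The Koszul complex $K(\mathbf x;R)$ is a finite free resolution of $k$ [BH, §1.6].

**(B)** We have $H^t_I(R)=\varinjlim_e\operatorname{Ext}^t_R(R/I_e,R)$ for any descending chain of ideals $I_e$ cofinal with the powers of $I$. For an $R$-module $N$, the modules $H^j_{\mathfrak m}(N)$ are the cohomology of the Čech complex

$$0\to N\to\bigoplus_t N_{x_t}\to\bigoplus_{t<u}N_{x_tx_u}\to\cdots.$$

See [BS, Chapters 1 and 5].

**(C)** *Graded local duality.* For a finitely generated graded $R$-module $N$, the module $H^j_{\mathfrak m}(N)$ is the graded $k$-dual of $\operatorname{Ext}^{n-j}_R(N,R)$, up to a fixed shift of grading and naturally in $N$ [BH, Theorem 3.6.19].

We also use basic facts about quasi-coherent sheaves from [H].

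## 2. Frobenius on Koszul complexes

An additive map $f$ between modules over a ring $B$ of characteristic $p$ is *$p$-linear* if $f(bv)=b^pf(v)$ for all $b\in B$.

### Stable parts

Suppose that $k$ is perfect of characteristic $p$. Then kernels and images of $p$-linear maps of $k$-vector spaces are subspaces, and the rank–nullity formula holds.

Let $\Phi$ be a $p$-linear endomorphism of a finite-dimensional space $V$. The images and kernels of its powers stabilize, which gives the Fitting decomposition

$$V=\operatorname{im}\Phi^e\oplus\ker\Phi^e\qquad(e\gg0).$$

The first summand is the *stable part* $V^{\rm st}$. Linear maps commuting with $\Phi$ preserve both summands. Hence $V\mapsto V^{\rm st}$ is an exact functor.

### The operator $\Phi$

Let $B$ be a commutative ring of characteristic $p$, let $\mathbf z=(z_1,\dots,z_\ell)$ be a sequence in $B$, and let $N$ be a $B$-module. The Koszul complex $K(\mathbf z;N)$ is given by

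$$K_r=\bigoplus_{|J|=r}N\,\epsilon_J,\qquad \partial(v\,\epsilon_J)=\sum_{t\in J}\pm\, z_tv\,\epsilon_{J\setminus t}.$$

Here $J\subseteq\{1,\dots,\ell\}$, and the sign is $(-1)^{\#\{u\in J:\,u<t\}}$. Put $z_J=\prod_{t\in J}z_t$.

A $p$-linear map $f:N\to N'$ induces a $p$-linear map

$$K(f):K(\mathbf z;N)\to K(\mathbf z;N'),\qquad v\,\epsilon_J\longmapsto z_J^{\,p-1}f(v)\,\epsilon_J.\tag{2}$$

It commutes with $\partial$, because $z_t\,z_J^{\,p-1}f(v)=z_{J\setminus t}^{\,p-1}f(z_tv)$ for $t\in J$.

When $N$ has a given $p$-linear endomorphism $F$, we write $\Phi$ for $K(F)$ and for the map it induces on homology. Reordering $\mathbf z$ changes the symbols $\epsilon_J$ only by signs, so it gives an isomorphic complex with the same operator.

Suppose that $B$ and $N$ are graded, the $z_t$ are homogeneous, and $F$ multiplies degrees by $p$. Set $\deg\epsilon_J=\sum_{t\in J}\deg z_t$. Then $\partial$ preserves degrees and $\Phi$ multiplies them by $p$. In particular, the degree zero part $[K(\mathbf z;N)]_0$ is a direct summand of the complex and is preserved by $\Phi$.

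**Lemma 2.** *Let $N$ be a $B$-module with a $p$-linear endomorphism, and let $y\in\sqrt{(\mathbf z)}$. Then a power of $\Phi$ kills the homology of the quotient complex $K(\mathbf z,y;N)/K(\mathbf z;N)$.*

*Proof.* The rule $v\,\epsilon_{J\cup\{\ell+1\}}\mapsto v\,\epsilon_J$ identifies the quotient with $K(\mathbf z;N)$, shifted by one place. By (2), it carries the operator on the quotient to $y^{p-1}\Phi$. Since $\Phi$ is $p$-linear,

$$(y^{p-1}\Phi)^e=y^{(p-1)(1+p+\dots+p^{e-1})}\,\Phi^e=y^{p^e-1}\,\Phi^e.$$

For large $e$ we have $y^{p^e-1}\in(\mathbf z)$, and this ideal kills $H_*(\mathbf z;N)$ by (A). ∎

## 3. Lyubeznik numbers as stable ranks

Let $S=R/I$ be as in the introduction. In this section the variables may have any positive degrees. Raising Čech cochains to the $p$-th power defines the usual $p$-linear Frobenius action on $H^j_{\mathfrak m}(S)$, which multiplies degrees by $p$.

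**Proposition 3.** *If $k$ is perfect of characteristic $p$, then $H_i(\mathbf x;H^j_{\mathfrak m}(S))$ is finite-dimensional, and*

$$\lambda_{i,j}(S_{\mathfrak m})=\dim_k\,\big[H_i\big(\mathbf x;H^j_{\mathfrak m}(S)\big)\big]_0^{\rm st}.$$

*Proof.* For $e\ge0$, let $I_e$ be the ideal generated by the $p^e$-th powers of the elements of $I$. Put

$$N_e=H^j_{\mathfrak m}(R/I_e),\qquad V_e=H_i(\mathbf x;N_e),\qquad K=K(\mathbf x;R).$$

The surjections $R/I_{e+1}\to R/I_e$ induce linear maps $\pi:V_{e+1}\to V_e$. The $p$-th power maps $R/I_e\to R/I_{e+1}$ induce $p$-linear maps $f:N_e\to N_{e+1}$. By (2), these give $p$-linear maps $\varphi:V_e\to V_{e+1}$.

For $e\geq1$, both $\pi\varphi$ and $\varphi\pi$ are the operator on $V_e$ obtained by (2) from the Frobenius of $R/I_e$. On $V_0$ we have $\pi\varphi=\Phi$. Consequently

$$\pi^d\varphi^{e+d}=\varphi^e\Phi^d\quad\text{as maps }V_0\to V_e.\tag{3}$$

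*Step 1. Each $V_e$ is finite-dimensional, and $\lambda_{i,j}(S_{\mathfrak m})=\dim_k\varinjlim(V_e^*,\pi^*)$.*

Let $E_e=\operatorname{Ext}^{n-j}_R(R/I_e,R)$. By (C), the complex $K\otimes_RN_e$ is the graded dual of $\operatorname{Hom}_R(K,E_e)$, up to a shift of grading. So $V_e$ is dual to the finite-dimensional space $\operatorname{Ext}^i_R(k,E_e)$, compatibly with the maps induced by $R/I_{e+1}\to R/I_e$.

The ideals $I_e$ are cofinal with the powers of $I$, and $\operatorname{Ext}^i_R(k,-)$ commutes with direct limits. Thus (B) gives

$$\varinjlim V_e^*\cong\operatorname{Ext}^i_R\big(k,H_I^{n-j}(R)\big).$$

*Step 2. Each $\varphi:V_e\to V_{e+1}$ is bijective.*

Write $F_*$ for restriction of scalars along the Frobenius of $R$. The $R$-module $F_*R$ is free, with basis the monomials whose exponents are all less than $p$. Hence $F_*K$ is a free resolution of $F_*k$.

Applying (2) to the Frobenius of $R$ gives an $R$-linear chain map

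$$\alpha:K\to F_*K,\qquad r\,\epsilon_J\mapsto x_J^{\,p-1}r^p\,\epsilon_J.$$

It lifts the map $k\to F_*k$, $c\mapsto c^p$, which is an isomorphism because $k$ is perfect. A map of free resolutions lifting an isomorphism is a homotopy equivalence. Therefore

$$\alpha\otimes1:\ K\otimes_RN_e\longrightarrow (F_*K)\otimes_RN_e$$

is a homotopy equivalence too.

For $g\in R$, base change along Frobenius gives an isomorphism

$$F_*R\otimes_R(R/I_e)_g\cong F_*\big((R/I_{e+1})_g\big),\qquad r\otimes u\mapsto ru^p.$$

Apply this to the terms of the Čech complex. Since $F_*R$ is flat, we obtain $F_*R\otimes_RN_e\cong F_*N_{e+1}$, given by $r\otimes v\mapsto rf(v)$.

This identifies the target of $\alpha\otimes1$ with $F_*K(\mathbf x;N_{e+1})$. The map itself becomes $v\,\epsilon_J\mapsto x_J^{\,p-1}f(v)\,\epsilon_J$, which is $K(f)$. Hence $\varphi$ is bijective.

*Step 3. Counting dimensions.*

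Let $\rho=\dim_kV_0^{\rm st}$. By (3) and Step 2, the image of $\pi^d:V_{e+d}\to V_e$ is $\varphi^e(\Phi^dV_0)$, which has dimension $\rho$ for $d\gg0$. The dual map $V_e^*\to V_{e+d}^*$ has the same rank.

It follows that the image of every $V_e^*$ in $\varinjlim V_e^*$ has dimension $\rho$. These images form an increasing chain whose union is the whole limit. By Step 1, $\lambda_{i,j}(S_{\mathfrak m})=\rho$.

Finally, $V_0$ is finite-dimensional and $\Phi$ multiplies degrees by $p$. So a power of $\Phi$ kills all components of nonzero degree, and $V_0^{\rm st}=[V_0]_0^{\rm st}$. ∎

## 4. Proof of Theorem 1

The Ext module in (1) commutes with extension of the ground field, by flat base change. We may therefore assume that $k$ is perfect.

Consider first $j=0$. The module $H^0_{\mathfrak m}(S)\subseteq S$ vanishes in negative degrees. In degree zero it is $0$ if $X\ne\varnothing$, and it is $k$ if $X=\varnothing$. Accordingly, the complex $[K(\mathbf x;H^0_{\mathfrak m}(S))]_0$ is either $0$ or a single copy of $k$ with its Frobenius. By Proposition 3, $\lambda_{i,0}$ depends only on $X$.

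Now fix $j\ge1$. Take two embeddings of $X$, with very ample line bundles $L$ and $M$ and homogeneous coordinates

$$x_1,\dots,x_n\in H^0(X,L),\qquad y_1,\dots,y_m\in H^0(X,M).$$

Define

$$\mathcal B=\bigoplus_{(a,b)\in\mathbb Z^2}L^a\otimes M^b,\qquad B=H^0(X,\mathcal B),\qquad N=H^{j-1}(X,\mathcal B).$$

Here $\mathcal B$ is a quasi-coherent sheaf of commutative algebras. The ring $B$ is $\mathbb Z^2$-graded, with $\deg x_t=(1,0)$ and $\deg y_t=(0,1)$. The graded $B$-module $N$ has components

$$N_{(a,b)}=H^{j-1}(X,L^a\otimes M^b),$$

which are finite-dimensional [H, III.5.2]. The $p$-th power map of $\mathcal B$ induces a $p$-linear endomorphism of $N$ that multiplies degrees by $p$.

For a sequence $\mathbf z$ taken from the $x_t$ and $y_t$, put

$$C(\mathbf z)=\begin{cases}[K(\mathbf z;N)]_{(0,0)}&\text{if }j\ge2,\\[3pt] [K(\mathbf z;N)]_{(0,0)}\big/\,k\,\epsilon_\varnothing&\text{if }j=1.\end{cases}$$

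In the second case $N=B$, and $k\,\epsilon_\varnothing$ denotes the constants in homological degree $0$. They form a subcomplex preserved by $\Phi$. In both cases, therefore, $C(\mathbf z)$ is a complex of finite-dimensional vector spaces with a $p$-linear endomorphism $\Phi$.

**Step 1. The complexes $C(\mathbf x)$ and $C(\mathbf y)$ compute the Lyubeznik numbers of the two cones.**

Let $S$ be the homogeneous coordinate ring of the first embedding. Delete the first term of the Čech complex of $S$ in (B). What remains, shifted by one place, is the Čech complex of $\bigoplus_aL^a$ for the affine cover of $X$ by the sets $\{x_t\neq0\}$. This complex computes sheaf cohomology [H, III.4.5], so

$$[H^j_{\mathfrak m}(S)]_a=N_{(a,0)}\quad(j\ge2),\qquad [H^1_{\mathfrak m}(S)]_a=B_{(a,0)}/\operatorname{im}S_a.$$

These identifications respect multiplication by the $x_t$. They also respect Frobenius, which on both sides raises cochains to the $p$-th power.

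The degree zero part of the Koszul complex involves only components with $a\le0$. Since $S_a=0$ for $a<0$ and $S_0=k$, we get

$$C(\mathbf x)\cong[K(\mathbf x;H^j_{\mathfrak m}(S))]_0,$$

compatibly with $\Phi$. By Proposition 3, the number $\lambda_{i,j}$ of the first cone is $\dim_kH_i(C(\mathbf x))^{\rm st}$. Likewise, that of the second cone is $\dim_kH_i(C(\mathbf y))^{\rm st}$.

**Step 2. The ideals $(\mathbf x)$ and $(\mathbf y)$ of $B$ have the same radical.**

Let $y$ be one of the $y_t$. The open set $U=\{y\ne0\}\subseteq X$ is affine, and $H^0(U,\mathcal B)=B[1/y]$ by [H, II.5.14].

The $x_t$ generate $L$, and $\mathcal B$ contains all integer powers of $L$. Hence the map

$$(x_1,\dots,x_n):\mathcal B^{\oplus n}\to\mathcal B$$

is surjective. Since $U$ is affine, it remains surjective on sections over $U$. So $\mathbf x$ generates the unit ideal of $B[1/y]$, which means that $y\in\sqrt{(\mathbf x)}$. By symmetry, each $x_t$ lies in $\sqrt{(\mathbf y)}$.

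**Step 3. Adjoining the coordinates one at a time.**

Let $\mathbf z=(\mathbf x,y_1,\dots,y_{t-1})$ and $y=y_t$. There is an exact sequence of complexes, compatible with $\Phi$,

$$0\to C(\mathbf z)\to C(\mathbf z,y)\to Q\to0,\qquad Q=\big[K(\mathbf z,y;N)/K(\mathbf z;N)\big]_{(0,0)}.$$

This holds for $j=1$ as well, since the same subcomplex of constants has been divided out of the first two terms.

By Step 2, $y\in\sqrt{(\mathbf z)}$. Lemma 2 then gives $H_r(Q)^{\rm st}=0$ for all $r$. Taking stable parts in the long exact homology sequence, we find

$$H_i(C(\mathbf z))^{\rm st}\cong H_i(C(\mathbf z,y))^{\rm st}.$$

Apply this for $t=1,\dots,m$, and then exchange the roles of $\mathbf x$ and $\mathbf y$. The result is

$$H_i(C(\mathbf x))^{\rm st}\ \cong\ H_i(C(\mathbf x,\mathbf y))^{\rm st}\ \cong\ H_i(C(\mathbf y))^{\rm st}.$$

By Step 1, the two cones have the same Lyubeznik numbers. ∎

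## 5. Arbitrary positive gradings

The same method covers weighted cones, and so all section rings of ample line bundles with degree zero part $k$.

**Corollary 4.** *Let $k$ be a field of characteristic $p>0$, and let $S=\bigoplus_{a\ge0}S_a$ be a finitely generated graded $k$-algebra with $S_0=k$. The Lyubeznik numbers of $S$ at its homogeneous maximal ideal $S_+$ depend only on the $k$-scheme $\operatorname{Proj}S$.*

*Proof.* Choose $d\geq1$ such that the Veronese subring $T=\bigoplus_aS_{ad}$ is generated by $S_d$. Then $\operatorname{Proj}T=\operatorname{Proj}S$. By Theorem 1, it suffices to show that $S$ and $T$ have the same Lyubeznik numbers. We may assume that $k$ is perfect.

Let $\mathbf w$ be a finite sequence spanning $S_d$. Extend it to a sequence $\mathbf x$ of homogeneous algebra generators of $S$ of positive degree. Each $x_t^d$ lies in $T_+$, so $x_t\in\sqrt{\mathbf wS}$.

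Put $N=H^j_{S_+}(S)$. Its graded components are finite-dimensional by (C). Lemma 2, applied as in Step 3 of Section 4, gives

$$[H_i(\mathbf w;N)]_0^{\rm st}\cong[H_i(\mathbf x;N)]_0^{\rm st}.\tag{4}$$

Since $\sqrt{\mathbf wS}=S_+$, the projection from the Čech complex of $S$ on $\mathbf x$ to the one on $\mathbf w$ is a quasi-isomorphism. It commutes with $p$-th powers. The part of the latter complex in degrees divisible by $d$ is the Čech complex of $T$ on $\mathbf w$. Hence

$$\bigoplus_aN_{ad}\cong H^j_{T_+}(T),$$

compatibly with Frobenius.

Only these components of $N$ occur in $[K(\mathbf w;N)]_0$. By Proposition 3, the dimensions of the left and right sides of (4) are therefore the numbers $\lambda_{i,j}$ of $T$ and of $S$, respectively. ∎
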